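\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\bj}{{\mathcal J}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\Dhat}{{\hat\Delta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HS}{HS}
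\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{On deformations of C$^*$-algebras by square-integrable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the deformation of C$^*$-algebras by the dual $2$-cocycle of any equivariant unitary quantization map on a locally compact group depends only on the underlying projective representation. It agrees with the deformation given by the symbol calculus whenever the calculus has a dense invariant algebra of integrable symbols. For a connected Lie group this deformation preserves $K$-theory if and only if the group is simply connected and solvable. In particular, the Bieliavsky--Gayral deformation by an action of a K\"ahlerian Lie group preserves $K$-theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT1} proved that two deformations of a C$^*$-algebra~$A$ by an action $\alpha$ of a negatively curved K\"ahlerian Lie group are isomorphic. Our purpose is to extend their theorem to general locally compact groups and to compute the $K$-theory of the deformed algebras. One deformation, $A_\theta$, was introduced in~\cite{BG} following Rieffel~\cite{Ri1}, and applies a pseudo-differential calculus to the functions $g\mapsto\alpha_g(a)$. The other, $A_{\Omega_\theta}$, goes back to~\cite{Kas,NT} and uses only a dual $2$-cocycle $\Omega_\theta$. For $\R^d$ the two had been compared in~\cite{BNS,N}. The later discovery that $\Omega_\theta$ is coisometric but not unitary left two problems. First, the equivalence theorem was rescued by an identity for $\Omega_\theta$ verified in coordinates, and \cite[Appendix~B]{BGNT1} asks whether this identity holds for the cocycle of every unitary quantization map in the sense of~\cite{BGNT2}. Second, the proof in~\cite{BG} that $K_*(A_\theta)\cong K_*(A)$ was withdrawn, and as far as we know it has not been replaced. We solve both problems.

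Let $\pi$ be a square-integrable irreducible projective representation of a second countable locally compact group $G$. Using Toeplitz operators we attach to it a deformation $A_\pi$ of $A$. We show that the cocycle $\Omega$ of any quantization map $\Op$ for $\pi$ satisfies the identity in question (Proposition~\ref{p:cocycle}), and that
$$
A_\Omega\cong A_\pi=A_{\Op}
$$
(Theorem~\ref{t:main}). The first isomorphism needs no further hypothesis. The algebra $A_{\Op}$ is given by the symbol calculus, and in order to define it we assume that there is a dense invariant $*$-algebra of integrable symbols. This covers the K\"ahlerian groups as well as some nonamenable ones. We then prove that, for a connected Lie group $G$, the deformation $A\mapsto A_\pi$ preserves $K$-theory \emph{if and only if} $G$ is simply connected and solvable (Theorem~\ref{t:K}). In that case $A_\pi$ is a corner of the twisted crossed product of $A$ by $G$, and it is $KK$-equivalent to $A$ when $A$ is separable. In Appendix~\ref{ap:A} we settle another question from~\cite{BGNT1}: the connected $ax+b$ group has no nontrivial dual unitary $2$-cocycles.

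Several ingredients come from earlier work. The identities we use for the Galois map are modelled on those of De Commer~\cite{DC}. Our Toeplitz maps are the function--operator convolutions of~\cite{W,H}. The algebra $A_\pi$ is a generalized fixed point algebra in the spirit of~\cite{Ri3}, and for unitary cocycles such a description appears in~\cite[Section~4]{NT}. The use of the Connes--Thom isomorphism follows~\cite{Ri2}. The new difficulty is that $A_\pi$ is Morita equivalent only to an ideal of the crossed product. We overcome it by showing that this ideal is reached in finitely many steps, each of which can be undone by a dual flow. A Thom isomorphism for ideals in C$^*$-algebras of nilpotent groups, without coefficients, can be found in~\cite{Mo}.

\bigskip

\section{Preliminaries}\label{s:prelim}

Let $G$ be a second countable locally compact group with a left Haar measure. We keep the conventions of~\cite{BGNT1}, so the modular function satisfies $\int f(gh)\,dg=\Delta(h)^{-1}\int f(g)\,dg$, scalar products are linear in the first variable, and $[\ ]$ denotes closed linear span. Let $\lambda$ and $\rho$ be the unitary left and right regular representations and $W^*(G)=\lambda(G)''=\rho(G)'$. Put
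$$
\check f(g)=f(g^{-1}),\quad Jf=\bar f,\quad \bj f=\Delta^{-1/2}\check f,\quad \hat J=J\bj,\quad (\hat W\xi)(g,h)=\xi(hg,h).
$$
Then $\hat W_{12}\hat W_{13}\hat W_{23}=\hat W_{23}\hat W_{12}$, and the coproduct of $W^*(G)$ is $\Dhat(x)=\hat W^*(1\otimes x)\hat W$.

\smallskip

Throughout, $\pi$ is a square-integrable irreducible projective representation of $G$ on $H$. We view it as a Borel map with $\pi(g)\pi(h)=\omega(g,h)\pi(gh)$ and write $\beta_g=\Ad\pi(g)$. Let $\HS=H\otimes\bar H$ be the space of Hilbert--Schmidt operators, $e_{\xi,\eta}$ the operator $\zeta\mapsto(\zeta,\eta)\xi$, and $\ell(y)$ the operator of left multiplication by $y\in\B(H)$ on $\HS$.

By the Duflo--Moore theorem~\cite{DM,A} there is a positive nonsingular operator $D$ on $H$ such that $\beta_g(D)=\Delta(g)D$ and
\begin{equation}\label{e:DM}
\int_G|(\zeta,\pi(g)\xi)|^2\,dg=\|D^{1/2}\xi\|^2\,\|\zeta\|^2,
\end{equation}
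the integral being infinite if $\zeta\ne0$ and $\xi\notin\Dom D^{1/2}$. We thus have an isometry $V\colon H\otimes\bar H\to L^2(G)$ such that the operators $V_u\zeta=V(\zeta\otimes\bar u)$ satisfy
$$
(V_{D^{1/2}\xi}\,\zeta)(g)=(\zeta,\pi(g)\xi).
$$
For a trace class operator $t=\sum_ie_{u_i,v_i}$, with $\sum_i\|u_i\|\,\|v_i\|<\infty$, define the \emph{Toeplitz map}
$$
\Psi_t\colon L^\infty(G)\to\B(H),\qquad \Psi_t(f)=\sum_iV_{u_i}^*fV_{v_i}.
$$
It is a slice of $f\mapsto V^*fV$, so it is normal and $\|\Psi_t\|_{cb}\le\|t\|_1$. For $\xi,\eta\in\Dom D^{1/2}$ we have, in the weak sense,
\begin{equation}\label{e:Toeplitz}
\Psi_t(f)=\int_Gf(g)\,\beta_g(e_{\xi,\eta})\,dg\quad\text{if}\quad t=e_{D^{1/2}\xi,\,D^{1/2}\eta}.
\end{equation}

\smallskip

A \emph{quantization map} for $\pi$ is a unitary $\Op\colon L^2(G)\to\HS$ with $\Op(\lambda_gf)=\beta_g(\Op(f))$. Many examples are constructed in~\cite{BG,BGNT2,BGNT3}. The unitary $\Theta=\Op\circ\bj$ then satisfies $\Theta\rho_g=\beta_g\Theta$. The \emph{Galois map} is the isometry
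\begin{equation}\label{e:Galois}
\G\colon\HS\otimes\HS\to L^2(G;\HS),\qquad \G(e_{\xi,u}\otimes e_{\zeta,\kappa})(g)=(V_u\zeta)(g)\,e_{\pi(g)\xi,\kappa}.
\end{equation}
In other words, $\G(T\otimes S)(g)=\beta_g(TD^{-1/2})S$ when $TD^{-1/2}$ is bounded. Put
$$
Y=(1\otimes\Theta^*)\G(\Theta\otimes\Theta),\qquad \Omega=Y^*\hat W.
$$
By~\cite[Proposition~2.9]{BGNT2}, $\Omega$ belongs to $W^*(G)\bar\otimes W^*(G)$ and is a dual $2$-cocycle, that is,
$$
(\Omega\otimes1)(\Dhat\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Dhat)(\Omega).
$$

The deformation theory of~\cite[Appendix~B]{BGNT1} applies to dual cocycles with the following properties:
\begin{enumerate}
\item $\Omega\Omega^*=1$;
\item for some unitary $X\in W^*(G)$, the operator $\tilde J=XJ$ is an involution and
$$\Omega=(\tilde J\otimes\tilde J)\,\Omega_{21}\,(J\otimes J)\Dhat(X)^*;$$
\item $(\Dhat\otimes\iota)(\Omega)(\iota\otimes\Dhat)(\Omega^*)=(\Omega^*\otimes1)(1\otimes\Omega)$.
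\end{enumerate}
For such a cocycle one puts $L=(\tilde J\otimes\hat J)\Omega\hat W^*(J\otimes\hat J)$ and
$$
T_\nu(x)=(\iota\otimes\nu)(L(x\otimes1)L^*)\quad\text{for}\quad x\in L^\infty(G),\ \nu\in\B(L^2(G))_*.
$$

\bigskip

\section{Deformations of function algebras}

In this section we fix a quantization map $\Op$ for $\pi$.

\subsection{The dual cocycle}

We begin with three properties of the Galois map.

\begin{lemma}
For $T,S\in\HS$, $y\in\B(H)$, $h\in G$ and almost all $g$, we have
\begin{align}
\G(yT\otimes S)(g)&=\beta_g(y)\,\G(T\otimes S)(g),\label{e:G1}\\
\G(T\otimes S)(hg)&=\pi(h)\,\G(T\otimes\pi(h)^*S)(g),\label{e:G2}\\
\G(S^*\otimes T^*)(g)&=\Delta(g)^{-1/2}\beta_g\big(\G(T\otimes S)(g^{-1})\big)^*.\label{e:G3}
\end{align}
\end{lemma}

\bp
All the expressions, as elements of $L^2(G;\HS)$, are continuous in $T$ and $S$. So we may take $T=e_{\xi,D^{1/2}\eta}$ and $S=e_{D^{1/2}\zeta,\kappa}$. Then $\G(T\otimes S)(g)=\beta_g(e_{\xi,\eta})S$, which gives~\eqref{e:G1} and~\eqref{e:G2}. The two sides of~\eqref{e:G3} are
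$$
(D^{1/2}\eta,\pi(g)\zeta)\,e_{\pi(g)\kappa,\xi}\quad\text{and}\quad\Delta(g)^{-1/2}(\eta,\pi(g)D^{1/2}\zeta)\,e_{\pi(g)\kappa,\xi}.
$$
They agree, since $\pi(g)D^{1/2}=\Delta(g)^{1/2}D^{1/2}\pi(g)$.
\ep

Define an antiunitary involution $\tilde J$ on $L^2(G)$ by $\tilde J\Theta^*T=\Theta^*T^*$. Both $\tilde J$ and $J$ commute with $\rho$, so $X=\tilde JJ$ is a unitary in $W^*(G)$. From now on the maps $T_\nu$ are defined using this $X$.

\begin{proposition}\label{p:cocycle}
The cocycle $\Omega$ satisfies conditions {\rm(1)--(3)}. Moreover, with $F=\Omega^*\Omega$,
\begin{equation}\label{e:F}
(F\otimes1)(\Dhat\otimes\iota)(\Omega)=(\Dhat\otimes\iota)(\Omega)(\iota\otimes\Dhat)(F).
\end{equation}
\end{proposition}

\bp
Condition (1) holds because $\G$ is isometric.

Let $\Sigma$ be the flip. Condition (2) can be written as $\Omega^*(\tilde J\otimes\tilde J)\Sigma=\Dhat(X)(J\otimes J)\Sigma\,\Omega^*$. We multiply on the left by $\hat W$, which commutes with $J\otimes J$, and obtain the equivalent identity
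$$
Y(\tilde J\otimes\tilde J)\Sigma=(J\otimes\tilde J)\hat W\Sigma\hat W^*Y.
$$
Since $(\hat W\Sigma\hat W^*\xi)(g,\cdot)=\Delta(g)^{-1/2}\rho_g\,\xi(g^{-1},\cdot)$, this is~\eqref{e:G3} transported by $\Theta$.

To prove (3), let $\tilde\beta(\ell(y))$ be the operator on $L^2(G;\HS)$ given by the function $g\mapsto\ell(\beta_g(y))$. Then $\tilde\beta$ is a normal $*$-homomorphism on $\ell(\B(H))$. Identity~\eqref{e:G1} says that $\G(x\otimes1)=\tilde\beta(x)\G$ for $x\in\ell(\B(H))$. Applying this to $x^*$ and taking adjoints, we get
$$
(x\otimes1)\G^*=\G^*\tilde\beta(x)\quad\text{for}\quad x\in\ell(\B(H)).
$$
By~\eqref{e:Galois} the second leg of $\G$ lies in $\ell(\B(H))$, and~\eqref{e:G2} says that $(\iota\otimes\tilde\beta)(\G)=\hat W_{12}\G_{13}$. Letting $x$ run through the slices of $\G$, we obtain $\G_{12}\G_{23}^*=\G_{23}^*\hat W_{12}\G_{13}$. Equivalently,
$$
Y_{12}Y_{23}^*=Y_{23}^*\hat W_{12}Y_{13}.
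$$
Together with the pentagon relation this gives
\begin{align*}
(\Dhat\otimes\iota)(\Omega)(\iota\otimes\Dhat)(\Omega^*)&=\hat W_{12}^*Y_{23}^*\,\hat W_{23}\hat W_{12}\hat W_{23}^*\hat W_{13}^*\,Y_{13}\hat W_{23}\\
&=\hat W_{12}^*Y_{23}^*\hat W_{12}Y_{13}\hat W_{23}=\hat W_{12}^*Y_{12}Y_{23}^*\hat W_{23}=\Omega_{12}^*\Omega_{23}.
\end{align*}
Finally, \eqref{e:F} follows by multiplying (3) on the right by $(\iota\otimes\Dhat)(\Omega)$ and using the cocycle identity.
\ep

Identity~\eqref{e:F} is the one established for K\"ahlerian groups in~\cite[Proposition~B.3]{BGNT1}. The proof shows that it comes from $\B(H)$ being closed under adjoints.

\begin{remark}
Condition (3) does not hold for all coisometric dual cocycles. Let $G=\R^*\ltimes\R$, so that $W^*(G)$ is a factor of type I$_\infty$. Let $e\in W^*(\R)=L^\infty(\hat\R)$ be the characteristic function of $(0,\infty)$, and choose $u\in W^*(G)$ with $u^*u=e$ and $uu^*=1$. As $e\otimes e\le\Dhat(e)$, the element $(u\otimes u)\Dhat(u)^*$ is a coisometric dual cocycle. Multiply the two sides of (3) by $(\Dhat(u)\otimes u)^*$ on the left and by $u\otimes\Dhat(u)$ on the right. The left-hand side becomes the characteristic function of $\{x>0,\ z>0,\ x+y>0,\ y+z>0\}\subset\R^3$, and the right-hand side becomes that of $(0,\infty)^3$.
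\end{remark}

\subsection{Symbols and Toeplitz maps}

We now express both $T_\nu$ and $\Op$ through the maps~$\Psi_t$. The next result generalizes~\cite[Proposition~2.12]{BGNT1}.

\begin{proposition}\label{p:T}
Let $S_1,S_2\in\HS$ and $\nu=(\cdot\,\hat J\Theta^*S_1,\hat J\Theta^*S_2)$. Then
$$
\Theta\,T_\nu(\check f)\,\Theta^*=\ell\big(\Psi_{S_2S_1^*}(f)\big)\quad\text{for all}\quad f\in L^\infty(G).
$$
\end{proposition}

\bp
We have $L^*=(J\otimes\hat J)Y(\tilde J\otimes\hat J)$. Hence $L^*(\Theta^*T\otimes\hat J\Theta^*S)$ is the function $g\mapsto\hat J\Theta^*\G(T^*\otimes S)(g)$. Using~\eqref{e:G3} and substituting $g^{-1}$ for $g$, we get
\begin{align*}
(T_\nu(\check f)\Theta^*T_1,\Theta^*T_2)&=\int_G f(g^{-1})\big(\G(T_2^*\otimes S_2)(g),\G(T_1^*\otimes S_1)(g)\big)\,dg\\
&=\int_G f(g)\big(\G(S_1^*\otimes T_1)(g),\G(S_2^*\otimes T_2)(g)\big)\,dg.
\end{align*}
By linearity and continuity we may assume that $S_i=e_{u_i,\kappa_i}$. By~\eqref{e:Galois} the last integral is then $(\kappa_1,\kappa_2)(V_{u_2}^*fV_{u_1}T_1,T_2)$, while $S_2S_1^*=(\kappa_1,\kappa_2)e_{u_2,u_1}$.
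\ep

In order to quantize bounded functions we need a supply of test functions. By a \emph{test algebra} for $\Op$ we mean a dense $\lambda$-invariant subspace $\Sch\subset L^2(G)$ such that $\Op(\Sch)$ is a $*$-algebra and $\phi,\check\phi\in L^1(G)$ for all $\phi\in\Sch$. Let $\Sch^2\subset\Sch$ be the preimage of the linear span of $\Op(\Sch)\Op(\Sch)$.

The space $\Op(\Sch^2)$ is dense in the trace class. Therefore, for $f\in L^\infty(G)$, there is at most one bounded operator $\Op(f)$ such that
\begin{equation}\label{e:weak}
\Tr\big(\Op(f)\Op(\phi)^*\big)=\int_Gf\bar\phi\,dg\quad\text{for all}\quad\phi\in\Sch^2.
\end{equation}
For $f\in L^2(G)\cap L^\infty(G)$ this agrees with the original meaning of $\Op(f)$.

\begin{lemma}\label{l:test}
Let $\Sch$ be a test algebra. Then the operators $D^{1/2}T$, $T\in\Op(\Sch)$, are Hilbert--Schmidt and form a dense subspace of $\HS$.
\end{lemma}

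\bp
Take $T,T_0\in\Op(\Sch)$ with $T_0\neq0$, and write $TT^*=\Op(w)$, $T_0T_0^*=\Op(\phi)$. For an orthonormal basis $(\varepsilon_i)$ of $H$ we have
$$
\sum_{i,j}\int_G|(T_0\varepsilon_j,\pi(g)T\varepsilon_i)|^2dg=\int_G\Tr\big(\beta_g(TT^*)T_0T_0^*\big)dg=\int_G(\lambda_gw,\phi)\,dg\le\|\check w\|_1\|\phi\|_1.
$$
By~\eqref{e:DM} it follows that $\sum_i\|D^{1/2}T\varepsilon_i\|^2<\infty$. As $D^{1/2}$ is closed, $D^{1/2}T\in\HS$.

The closure of $D^{1/2}\Op(\Sch)$ in $\HS$ is invariant under right multiplication by $\Op(\Sch)$, hence by all compact operators. So it equals $H_0\otimes\bar H$ for a closed subspace $H_0\ne0$. It is also $\beta$-invariant, since $\beta_g(D^{1/2}T)=\Delta(g)^{1/2}D^{1/2}\beta_g(T)$. By irreducibility, $H_0=H$.
\ep

\begin{proposition}\label{p:Op}
Let $\Sch$ be a test algebra, $T_1,T_2\in\Op(\Sch)$, and define $w\in\Sch^2$ by $\Op(w)=T_1T_2^*$. Put $t=(D^{1/2}T_1)(D^{1/2}T_2)^*$. Then for every $f\in L^\infty(G)$ the operator $\Op(f*w)$ exists and equals $\Psi_t(f)$.
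\end{proposition}

\bp
The function $f*w$ is bounded by $\|f\|_\infty\|\check w\|_1$. We apply~\eqref{e:Toeplitz} to the terms of $T_1T_2^*=\sum_ie_{T_1\varepsilon_i,T_2\varepsilon_i}$ and get, for $\phi\in\Sch^2$,
$$
\Tr\big(\Psi_t(f)\Op(\phi)^*\big)=\int_Gf(g)\Tr\big(\beta_g(T_1T_2^*)\Op(\phi)^*\big)dg=\int_Gf(g)(\lambda_gw,\phi)\,dg=\int_G(f*w)\bar\phi\,dg.
$$
The sums and integrals converge absolutely by~\eqref{e:DM}, Lemma~\ref{l:test} and integrability of $\check w$ and $\phi$.
\ep

\bigskip

\section{Deformations of \texorpdfstring{C$^*$}{C*}-algebras}

Let $\alpha$ be a strongly continuous action of $G$ on a C$^*$-algebra $A$. For $a\in A$ define $\check\alpha(a),\alpha(a)\in C_b(G,A)\subset M(\K(L^2(G))\otimes A)$ by $\check\alpha(a)(g)=\alpha_g(a)$ and $\alpha(a)(g)=\alpha_{g^{-1}}(a)$.

\subsection{General case}

We consider three deformations of $A$. The first one depends only on $\pi$:
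$$
A_\pi=C^*\big((\Psi_t\otimes\iota)\check\alpha(a):a\in A,\ t\text{ trace class}\big)\subset M(\K(H)\otimes A).
$$
The second one is defined as in~\cite{NT,BGNT1} by the cocycle $\Omega$ of a quantization map:
$$
A_\Omega=C^*\big((T_\nu\otimes\iota)\alpha(a):a\in A,\ \nu\in\B(L^2(G))_*\big)\subset M(\K(L^2(G))\otimes A).
$$
The third one requires a test algebra $\Sch$. For $f\in C_b(G,A)$, let $(\Op\otimes\iota)(f)$ be the element of $M(\K(H)\otimes A)$, if it exists, whose slice by each $\mu\in A^*$ is $\Op(\mu\circ f)$. The role of smooth vectors is played by the linear span $A^\Sch$ of the elements
$$
\alpha_{\check w}(a)=\int_Gw(g^{-1})\alpha_g(a)\,dg,\qquad w\in\Sch^2,\ a\in A.
$$
We put $A_{\Op}=C^*\big((\Op\otimes\iota)\check\alpha(b):b\in A^\Sch\big)$.

\begin{theorem}\label{t:main}
Let $\pi$ be a square-integrable irreducible projective representation of a second countable locally compact group $G$, let $\Op$ be any quantization map for $\pi$, and let $G$ act strongly continuously on a C$^*$-algebra $A$. Then
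$$
(\Theta\otimes1)A_\Omega(\Theta^*\otimes1)=(\ell\otimes\iota)(A_\pi),
$$
so $A_\Omega\cong A_\pi$. For any test algebra $\Sch$, the operator $(\Op\otimes\iota)\check\alpha(b)$ exists for all $b\in A^\Sch$, and $A_{\Op}=A_\pi$. In both cases already the closed linear spans of the generators correspond to each other.
\end{theorem}

\bp
Let $\nu$ and $S_1,S_2$ be as in Proposition~\ref{p:T}. Slicing by elements of $A^*$, we see that
$$
\Ad(\Theta\otimes1)\big((T_\nu\otimes\iota)\alpha(a)\big)=(\ell\otimes\iota)(\Psi_{S_2S_1^*}\otimes\iota)\check\alpha(a).
$$
Such functionals $\nu$ span a dense subspace of $\B(L^2(G))_*$, we have $\|T_\nu\|_{cb}\le\|\nu\|$, and every trace class operator has the form $S_2S_1^*$. This proves the first claim.

Next, let $w$ and $t$ be as in Proposition~\ref{p:Op}. Since $\check\alpha(\alpha_{\check w}(a))=\check\alpha(a)*w$, that proposition gives
$$
(\Op\otimes\iota)\check\alpha(\alpha_{\check w}(a))=(\Psi_t\otimes\iota)\check\alpha(a).
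$$
The functions $w$ span $\Sch^2$, and by Lemma~\ref{l:test} the operators $t$ span a dense subspace of the trace class. As $\|\Psi_t\|_{cb}\le\|t\|_1$, the second claim follows.
\ep

\begin{example}
For the Weyl calculus on $\R^{2n}$ the Schwartz space is a test algebra. Consider next a Lie group $G=Q\ltimes\R^n$ such that $Q$ has a free open orbit $Q\xi_0$ of full measure in $\hat\R^n$, for example $\C^*\ltimes\C$ or $\mathrm{GL}_k(\R)\ltimes\mathrm{Mat}_k(\R)$. The Kohn--Nirenberg quantization of~\cite{BGNT2} sends $f$ to an integral operator on $L^2(\hat\R^n)$. Its kernel is obtained from $f$ by a Fourier transform along $\R^n$ and the identification $Q\cong Q\xi_0$. The kernels in $C_c^\infty(Q\xi_0\times Q\xi_0)$ form a dense invariant $*$-algebra. Their symbols are compactly supported along $Q$ and of Schwartz class along $\R^n$, so they form a test algebra.
\end{example}

Let us relate $A_\pi$ to a crossed product. The twisted right regular representation
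$$
(r_hf)(g)=\Delta(h)^{1/2}\,\overline{\omega(g,h)}\,f(gh)
$$
has multiplier $\bar\omega$. The reduced twisted group algebra and crossed product are
$$
C^*_r(G;\bar\omega)=[r(L^1(G))],\qquad A\rtimes_{\bar\omega}G=[(r(L^1(G))\otimes1)\,\check\alpha(A)\,(r(L^1(G))\otimes1)].
$$
From the definition of $V$ and $\beta_h(D)=\Delta(h)D$ we get $r_hV=V(1\otimes\bar\pi(h))$, where $\bar\pi$ is the conjugate representation on $\bar H$. The range of $V$ is also invariant under the twisted left regular representation, which generates $r(G)'$. Hence $z=VV^*$ is a minimal central projection of $r(G)''$, and $zr(G)''=V(1\otimes\B(\bar H))V^*$. Fix a unit vector $u\in H$ and consider the minimal projection
$$
p=V_uV_u^*\in r(G)''.
$$

\begin{proposition}\label{p:corner}
If $p\in C^*_r(G;\bar\omega)$, then $\Ad(V_u^*\otimes1)$ is an isomorphism of $p(A\rtimes_{\bar\omega}G)p$ onto $A_\pi$.
\end{proposition}

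\bp
By assumption $p$ is a multiplier of $A\rtimes_{\bar\omega}G$, so the corner is a C$^*$-algebra. The map $\Ad(V_u^*\otimes1)$ is an injective $*$-homomorphism on it. For $f_1,f_2\in L^1(G)$ we have
$$
(V_u^*r(f_1)\otimes1)\,\check\alpha(a)\,(r(f_2)V_u\otimes1)=(\Psi_{e_{u_1,u_2}}\otimes\iota)\check\alpha(a),
$$
where $\bar u_1=\bar\pi(f_1)^*\bar u$ and $\bar u_2=\bar\pi(f_2)\bar u$. By irreducibility $u_1$ and $u_2$ run through dense subsets of~$H$. So the image is the closed span of the generators of $A_\pi$. Being a C$^*$-algebra, it equals $A_\pi$.
\ep

\subsection{K\"ahlerian case}

Let $G$ be a negatively curved K\"ahlerian Lie group and $\theta\in\R^*$. We write $\star$ for the product $f_1\star f_2=\int K_\theta(x,y)f_1(\cdot\,x)f_2(\cdot\,y)\,dx\,dy$ of~\cite{BG}. We use the following facts from~\cite{BG} and~\cite[Sections~1--3 and Appendix~A]{BGNT1}.

(a) The Schwartz space $\Sch(G)\subset L^1(G)\cap L^2(G)$ is stable under translations, inversion, complex conjugation and $\star$, and $\Sch(G)\star\Sch(G)$ spans a dense subspace of it. There is a square-integrable irreducible representation $\pi=U_\theta$ and, for a suitable normalization of the Haar measure, a quantization map with $\Op(f_1\star f_2)=\Op(f_1)\Op(f_2)$ and $\Op(\bar f)=\Op(f)^*$. Thus $\Sch(G)$ is a test algebra and $X=1$.

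(b) Let $A^\infty$ be the Fr\'echet space of smooth vectors. Then $A_\theta$ is the closure of the image of a continuous map $\Pi\colon A^\infty\to M(\K(L^2(G))\otimes A)$ determined by
$$
\big((\iota\otimes\mu)(\Pi(b))f_1,f_2\big)=\int_G\mu(\alpha_g(b))\,(f_1\star\bar f_2)(g)\,dg\qquad(\mu\in A^*,\ f_i\in\Sch(G)).
$$

(c) The operator $\Omega_\theta^*=\int K_\theta(x,y)\,\lambda_x\otimes\lambda_y\,dx\,dy$ is an isometry. The functions $\Delta^s$, $s\in\C$, form a group of $\star$-multipliers of $\Sch(G)$, entire in $s$ and unitary for $s\in i\R$, and $\Delta^s\star f\star\Delta^s=\Delta^{2s}f$.

\begin{proposition}\label{p:Kahler}
We have $(\Op\otimes1)A_\theta(\Op^*\otimes1)=(\ell\otimes\iota)(A_{\Op})$ and $\Omega_\theta=\Omega$.
\end{proposition}

\bp
Taking $\phi=f_2\star\bar f_1$ in~\eqref{e:weak} and comparing with (b), we see that $\Ad(\Op\otimes1)$ maps $\Pi(b)$ to $(\ell\otimes\iota)(\Op\otimes\iota)\check\alpha(b)$ for $b\in A^{\Sch(G)}$. The map $w\mapsto\alpha_{\check w}(a)$ is continuous from $\Sch(G)$ to $A^\infty$, and the G{\aa}rding vectors are dense in $A^\infty$. By (a) it follows that $A^{\Sch(G)}$ is dense in $A^\infty$. This proves the first equality.

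The unitaries $f\mapsto\Delta^{it}\star f$ commute with right $\star$-multiplications. So $\Op$ turns them into $\ell(D_0^{-it})$ for a positive nonsingular operator $D_0$. By equivariance $\beta_g(D_0)=\Delta(g)D_0$, whence $D_0=cD$ with $c>0$ by Schur's lemma. Analytic continuation gives $\Op(f\star\Delta^{1/2})=c^{-1/2}\Op(f)D^{-1/2}$ on $\Dom D^{-1/2}$. Thus, for $f_1,f_2\in\Sch(G)$,
$$
\G(\Op(f_1)\otimes\Op(f_2))(g)=c^{1/2}\Op\big(\lambda_g(f_1\star\Delta^{1/2})\star f_2\big).
$$
On the other hand, the definitions of $\hat W$ and $\Omega_\theta$, followed by (c), give
\begin{align*}
\big((1\otimes\bj)\hat W\Omega_\theta^*(\bj f_1\otimes\bj f_2)\big)(g,\cdot)&=\Delta^{-1/2}\big(\lambda_g(\Delta^{1/2}f_1)\star(\Delta^{1/2}f_2)\big)\\
&=\lambda_g(f_1\star\Delta^{1/2})\star f_2.
\end{align*}
Hence $Y=c^{1/2}\hat W\Omega_\theta^*$. As $Y$ and $\Omega_\theta^*$ are isometries, $c=1$.
\ep

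Theorem~\ref{t:main} therefore contains the equality $A_{\Omega_\theta}=(\bj\otimes1)A_\theta(\bj\otimes1)$ of~\cite[Theorem~3.4]{BGNT1}, and it shows in addition that $A_\theta\cong A_{U_\theta}$.

\bigskip

\section{\texorpdfstring{$K$}{K}-theory}

No quantization map is needed in this section. Until Section~\ref{ss:inv} we assume that $G$ is a connected, simply connected solvable Lie group and $A$ is separable.

Let $E$ be the universal cover of the extension of $G$ by $\T$ defined by $\bar\omega$. It is a central extension of $G$ by a one-parameter group $\exp(\R Z)$. For a connected subgroup $L\subset G$, the $\bar\omega$-representations of $L$ are the same as the representations of its preimage $\tilde L\subset E$ with $\exp(tZ)\mapsto e^{it}$. We drop $\bar\omega$ from the notation, so $C^*(L)$ and $A\rtimes L$ are always twisted. All our groups are amenable, so full and reduced crossed products coincide.

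\subsection{Large ideals}

For an ideal $I\subset C^*(L)$, let $\langle I\rangle=[(A\rtimes L)I(A\rtimes L)]$. A covariant representation vanishes on $\langle I\rangle$ if and only if its group part vanishes on $I$. We call $I$ \emph{large} if the inclusion $\langle I\rangle\to A\rtimes L$ is a $KK$-equivalence.

If $L'\subset L$ is a connected normal subgroup of codimension one, then $\tilde L=\tilde L'\rtimes\R$. Hence $C^*(L)=C^*(L')\rtimes\R$ and $A\rtimes L=(A\rtimes L')\rtimes\R$. We denote both dual actions by $\gamma$.

\begin{lemma}\label{l:large}
Let $I'\subset C^*(L')$ be a large $L$-invariant ideal. Then $I'\rtimes\R$ is large. So is every ideal $I\subset I'\rtimes\R$ such that $\gamma_t(I)\subset I$ for $t\ge0$ and $\bigcup_{t\ge0}\gamma_{-t}(I)$ is dense in $I'\rtimes\R$.
\end{lemma}

\bp
The ideals $B=\langle I'\rtimes\R\rangle$ and $\langle I'\rangle\rtimes\R$ coincide, since the same covariant representations vanish on them. For separable $\R$-algebras there is a natural $KK$-equivalence of degree one between an algebra and its crossed product~\cite{C,FS}. By naturality, $B\to A\rtimes L$ is a $KK$-equivalence.

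The ideals $B_n=\gamma_{-n}(\langle I\rangle)=\langle\gamma_{-n}(I)\rangle$ increase and have dense union in $B$. The maps $\gamma_{-t}\colon B_n\to B_{n+1}$, $0\le t\le1$, form a homotopy between the inclusion and an isomorphism. So each inclusion $B_n\to B_{n+1}$ is a $KK$-equivalence.

Choose an approximate unit $(u_n)$ of $B$ with $u_n\in B_n$. The maps $B\to B_n$, $b\mapsto u_nbu_n$, are completely positive contractions converging pointwise to the identity of $B$. By~\cite[Section~2.4]{MN}, the existence of such maps implies that for every separable $C$ there is an exact sequence
$$
0\to{\varprojlim}^1KK_1(B_n,C)\to KK(B,C)\to\varprojlim KK(B_n,C)\to0.
$$
All connecting maps are isomorphisms, so $KK(B,C)\to KK(B_0,C)$ is bijective for every $C$. Hence $\langle I\rangle=B_0\to B$ is a $KK$-equivalence.
\ep

\subsection{The coadjoint orbit}

Let $N=[G,G]$. Then $G/N$ is a vector group and $\tilde N$ is simply connected and nilpotent. Let $\n$ be the Lie algebra of $\tilde N$, and let $\Xi=\{f\in\n^*:f(Z)=1\}$. We use the following parts of Kirillov's theory~\cite{Kir,Br,CGG}, for $N$ and its connected subgroups.
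\begin{itemize}
\item The algebra $C^*(N)$ is of type I, and its spectrum is equivariantly homeomorphic to $\Xi/N$. Twisting by a character corresponds to a translation of $\Xi$.
\item The restriction of an irreducible representation to a connected normal subgroup of codimension one is weakly equivalent to the family of representations given by the restrictions of the functionals in its orbit.
\item The spectral measure class of the twisted regular representation of $N$ is the image of the Lebesgue measure class on $\Xi$.
\end{itemize}

For an open $G$-invariant set $\OO\subset\Xi$, let $I_\OO\subset C^*(N)$ be the ideal with spectrum $\OO/N$. Choosing a flag in $G/N$, we write $C^*(G)=C^*(N)\rtimes\R\rtimes\dots\rtimes\R$ and obtain an ideal $\tilde I_\OO=I_\OO\rtimes\R\rtimes\dots\rtimes\R$ in $C^*(G)$.

The next lemma is a projective variant of known results. For genuine representations, see~\cite{BB} for the correspondence with simply connected open coadjoint orbits and~\cite{Gr} for the topology of the dual.

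\begin{lemma}\label{l:orbit}
There is a simply connected open $G$-orbit $\OO\subset\Xi$ such that $\bar\pi$ maps $\tilde I_\OO$ isomorphically onto $\K(\bar H)$. In particular, $p\in C^*(G)$, and $\tilde I_\OO$ is the ideal generated by $p$.
\end{lemma}

\bp
Write $\sigma=\bar\pi$, and let $\Gamma$ be the dual of $G/N$. It acts on $r(G)''$ by $r_g\mapsto\chi(g)r_g$. This action is composed of the dual actions on an iterated crossed product, so its fixed point algebra is $r(N)''$. As $\Gamma$ is connected, it fixes the minimal central projection $z$. We thus get an action on $zr(G)''\cong\B(\bar H)$, implemented by a projective representation $U$ of $\Gamma$, and
$$
U_\chi\sigma(g)U_\chi^*=\chi(g)\sigma(g),\qquad U(\Gamma)'=\sigma(N)''.
$$
In particular, $\sigma\otimes\chi\cong\sigma$ for all $\chi\in\Gamma$.

The radical $\Gamma_0$ of the commutator bicharacter of $U$ is a vector subspace of $\Gamma$. By the Stone--von Neumann theorem, $U(\Gamma_0)''$ is the center of $U(\Gamma)''$, hence of $\sigma(N)''$. We may assume that $U$ is a genuine representation on $\Gamma_0$. Let $S\subset G$ be the annihilator of $\Gamma_0$, which is a connected subgroup containing $N$. The spectral measure of $U|_{\Gamma_0}$ on $\hat\Gamma_0=G/S$ is covariant under $\sigma$. So the center of $\sigma(N)''$ is $G$-equivariantly isomorphic to $L^\infty(G/S)$.

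This center is also $L^\infty(\Xi/N,m)$, where $m$ is the spectral measure of $\sigma|_N$. By uniqueness of point realizations~\cite{Ma}, $m$ is concentrated on one $G$-orbit, which is isomorphic to $G/S$. Its preimage in $\Xi$ is a $G$-orbit $\OO$. Now $\sigma|_N$ is contained in $r|_N$, a multiple of the twisted regular representation of $N$. So $\OO$ has positive Lebesgue measure and is therefore open. It is a bundle over the vector space $G/S$ whose fiber is a coadjoint orbit of $\tilde N$. Hence it is simply connected.

Let $\tau$ be an irreducible representation of $C^*(G)$ that does not vanish on $\tilde I_\OO$. Then $\tau|_N$ is nondegenerate on $I_\OO$, so its spectral measure is a quasi-invariant measure on the orbit $\OO/N$. Therefore $\tau|_N$ and $\sigma|_N$ are quasi-equivalent. Inducing to $G$, we see that $\int^\oplus_\Gamma\tau\otimes\chi\,d\chi$ is quasi-equivalent to $\int^\oplus_\Gamma\sigma\otimes\chi\,d\chi$, which is a multiple of $\sigma$. Hence $\tau\otimes\chi\cong\sigma$ for almost all $\chi$, and so $\tau\cong\sigma$.

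Thus $\sigma$ is the only irreducible representation of the nonzero separable C$^*$-algebra $\tilde I_\OO$. It is therefore an isomorphism onto $\K(\bar H)$. It follows that $r(\tilde I_\OO)=V(1\otimes\K(\bar H))V^*$, which gives the last statement.
\ep

We show next that $\OO$ is built from lines and half-lines.

\begin{lemma}\label{l:flag}
There are ideals $\R Z=\n_0\subset\n_1\subset\dots\subset\n_d=\n$, with $\dim\n_k=k+1$, and nonzero functionals $\epsilon_k\in\n_k^*$ vanishing on $\n_{k-1}$, such that the sets $\OO_k=\{f|_{\n_k}:f\in\OO\}$ satisfy
$$
\OO_k+t\epsilon_k\subset\OO_k\ \ (t\ge0),\qquad\bigcup_{t\ge0}(\OO_k-t\epsilon_k)=\{f\in\n_k^*:f|_{\n_{k-1}}\in\OO_{k-1}\}.
$$
\end{lemma}

\bp
Let $\bar G$ be the identity component of the real algebraic hull of $\Ad(G)|_\n$. Its elements are automorphisms of $\n$ that fix $Z$ and normalize the Lie algebra of $\Ad(G)|_\n$, since these are algebraic conditions. So $\bar G$ permutes the open $G$-orbits in $\Xi$ and, being connected, preserves $\OO$. By the structure theory of solvable algebraic groups, $\bar G=T\ltimes R$, where $T$ is a compact torus and $R$ is a connected group that is triangularizable over $\R$ and contains all unipotent elements of $\bar G$. In particular, $\Ad(N)\subset R$.

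We claim that $R$ acts transitively on $\OO$. Take $f\in\OO$. As $\OO$ is simply connected, the stabilizer $\bar G_f$ is connected and $\pi_1(\bar G_f)\to\pi_1(\bar G)$ is onto. So the homomorphism $\bar G_f\to\bar G/R=T$ is onto on fundamental groups. The image of the Lie algebra of $\bar G_f$ then contains the lattice $\pi_1(T)$, so the homomorphism is surjective. Hence $\bar G=R\bar G_f$, as claimed.

Choose an $R$-invariant complete flag $(\n_k)$ with $\n_0=\R Z$. It consists of ideals, because $\Ad(N)\subset R$. Each $\OO_k$ is an $R$-orbit, open in the hyperplane $\{f(Z)=1\}$ of $\n_k^*$. The fibers of $\n_k^*\to\n_{k-1}^*$ are lines parallel to a functional $\epsilon_k$. The connected group $R$ multiplies $\epsilon_k$ by positive scalars, so it preserves the orientation of these lines.

The fiber of $\OO_k$ over $f'\in\OO_{k-1}$ is an open orbit of the stabilizer $R_{f'}$, which acts on the corresponding line by orientation preserving affine maps. The identity component of $R_{f'}$ acts nontrivially, so its image either contains all translations or is the group of dilations about a point. In the second case that point is fixed by all of $R_{f'}$. Thus the fiber is a line or an open half-line. Since $R$ permutes the fibers transitively, either all of them are lines or all are half-lines pointing in the same direction. It remains to choose the sign of $\epsilon_k$ accordingly.
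\ep

\begin{proposition}\label{p:KK}
The inclusion $p(A\rtimes G)p\to A\rtimes G$ is a $KK$-equivalence.
\end{proposition}

\bp
Let $N_k\subset N$ be the connected subgroup whose preimage has Lie algebra $\n_k$, and let $I_k\subset C^*(N_k)$ be the ideal with spectrum $\OO_k/N_k$. These ideals are $N$-invariant, and $I_0=C^*(N_0)=\C$ is large.

By the description of restrictions recalled above, the spectrum of $I_{k-1}\rtimes\R\subset C^*(N_k)$ is the image of $\{f:f|_{\n_{k-1}}\in\OO_{k-1}\}$. We parametrize the dual action so that $\gamma_t(I_k)$ corresponds to $\OO_k+t\epsilon_k$. Then Lemma~\ref{l:flag} says that $I'=I_{k-1}$ and $I=I_k$ satisfy the conditions on $\gamma$ in Lemma~\ref{l:large}. By induction, $I_d=I_\OO$ is large.

The ideal $I_\OO$ is $G$-invariant, so repeated use of the first part of Lemma~\ref{l:large} shows that $\tilde I_\OO$ is large. By Lemma~\ref{l:orbit}, $p(A\rtimes G)p$ is a full corner of $\langle\tilde I_\OO\rangle$, and the inclusion of a full corner is a $KK$-equivalence.
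\ep

\subsection{Invariance of \texorpdfstring{$K$}{K}-theory}\label{ss:inv}

We can now decide for which connected Lie groups the deformation preserves $K$-theory.

\begin{theorem}\label{t:K}
Let $\pi$ be a square-integrable irreducible projective representation of a connected Lie group $G$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ is simply connected and solvable;
\item[(ii)] $A_\pi$ is $KK$-equivalent to $A$ for every separable $G$-C$^*$-algebra $A$;
\item[(iii)] $K_*(A_\pi)\cong K_*(A)$ for every $G$-C$^*$-algebra $A$.
\end{enumerate}
When they hold, $A_\pi\cong p(A\rtimes_{\bar\omega}G)p$ for every $A$.
\end{theorem}

\bp
Assume (i). The last statement follows from Lemma~\ref{l:orbit} and Proposition~\ref{p:corner}. For separable $A$, Proposition~\ref{p:KK} and the iterated Thom isomorphism give a $KK$-equivalence of degree $\dim G$ between $A_\pi$ and $A$. Since $\C_\pi=\C$, this degree is even, and (ii) follows.

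An arbitrary $A$ is the directed union of its separable invariant subalgebras, and crossed products and their corners commute with such unions. By continuity of $K$-theory, $A_\pi\to A\rtimes_{\bar\omega}G$ induces an isomorphism in $K$-theory. Connes' theorem~\cite{C} then gives (iii).

Conversely, assume (ii) or (iii), and take $A=C_0(G)$ with the action $\lambda$. Then $(\Psi_t\otimes\iota)\check\alpha(a)$ is the function $h\mapsto\beta_h(\Psi_t(\check a))$. So evaluation at the unit identifies $A_\pi$ with the C$^*$-algebra generated by the spaces $\Psi_t(C_0(G))$. By~\eqref{e:Toeplitz} these consist of compact operators, and letting $f$ approximate the point mass at the unit we obtain all $e_{\xi,\eta}$ with $\xi,\eta\in\Dom D^{1/2}$. Hence $A_\pi\cong\K(H)$, and $K^0(G)\oplus K^1(G)$ has rank one.

As a manifold, $G$ is the product of a maximal compact subgroup and a Euclidean space. The $K$-theory of a nontrivial compact connected Lie group has rank at least two, by the Chern character. So $G$ has no nontrivial compact subgroups and is contractible. In particular, the simply connected central extension $E$ of $G$ by $\R$ is defined as before.

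Suppose that $G$ is not solvable. A Levi subgroup $S\neq\{e\}$ of $E$ maps isomorphically onto a closed subgroup of $G$. It has no nontrivial compact subgroups, so its center is infinite. The linear semisimple group $\Ad_E(S)$ has finite center, so an infinite discrete subgroup $C\subset S$ is central in $E$. By irreducibility $\pi$ is scalar on $C$. The functions $g\mapsto|(\zeta,\pi(g)\xi)|$ are then invariant under a noncompact closed subgroup of $G$, which contradicts square-integrability.
\ep

Negatively curved K\"ahlerian Lie groups are simply connected and solvable. Combining Theorems~\ref{t:main} and~\ref{t:K} with Proposition~\ref{p:Kahler}, we recover the withdrawn statement \cite[Theorem~8.50]{BG} in a stronger form.

\begin{corollary}
Let a negatively curved K\"ahlerian Lie group $G$ act strongly continuously on a C$^*$-algebra $A$, and let $\theta\in\R^*$. Then
$$
A_{\Omega_\theta}\cong A_\theta\cong p(A\rtimes G)p
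$$
for a projection $p\in C^*(G)$ independent of $A$, and $K_*(A_\theta)\cong K_*(A)$. If $A$ is separable, then $A_\theta$ is $KK$-equivalent to $A$.
\end{corollary}

The corner is not full in general, as the case $A=\C$ shows. Note also that unitarity of the cocycle does not imply invariance of $K$-theory. The Kohn--Nirenberg cocycle of $\C^*\ltimes\C$ is unitary~\cite{BGNT2}, but this group is not simply connected.

\bigskip

\appendix

\section{The connected \texorpdfstring{$ax+b$}{ax+b} group}\label{ap:A}

In this appendix we show that nonunitary cocycles cannot be avoided for $G=Q\ltimes P$, where $Q=\R^*_+$ and $P=\R$.

All von Neumann algebras below have separable predual. An action is \emph{integrable} if the positive elements with bounded integral over the group span a weakly dense subspace. An ergodic integrable action on an abelian von Neumann algebra is transitive with compact stabilizers. Indeed, in a point realization almost all orbit maps send the Haar measure to one and the same $\sigma$-finite measure.

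\begin{lemma}\label{l:abelian}
If $\gamma$ is an integrable action of $\R$ on a von Neumann algebra $\N$ and $\N^\gamma$ is central, then $\N$ is abelian.
\end{lemma}

\bp
Let $\N_s=\{x:\gamma_t(x)=e^{ist}x\text{ for all }t\}$. For integrable $a\ge0$, the elements $\hat a(s)=\int e^{-ist}\gamma_t(a)\,dt\in\N_s$ depend weakly continuously on $s$. By uniqueness of the Fourier transform, all these elements together span a weakly dense subspace of $\N$.

The initial and final projections of a partial isometry in $\N_s$ are central, hence equal. By polar decomposition and maximality there is $v_s\in\N_s$ such that $e_s=v_s^*v_s=v_sv_s^*$ is a projection supporting all of $\N_s$. As $v_{s/n}^n\in\N_s$, we have $e_{s/n}\le e_s$, so $(1-e_s)\hat a(s/n)=0$. Letting $n\to\infty$ we get $(1-e_s)\hat a(0)=0$ for all $a$, whence $e_s=1$.

Thus $\N_{ns}=\N^\gamma v_s^n$ for $n\in\mathbb Z$, so $\N_s$ and $\N_{s'}$ commute when $s$ and $s'$ are rationally dependent. By continuity all the elements $\hat a(s)$ commute with each other.
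\ep

\begin{theorem}
Every dual unitary $2$-cocycle on the connected $ax+b$ group has the form $(u\otimes u)\Dhat(u)^*$ for a unitary $u\in W^*(G)$.
\end{theorem}

\bp
We use~\cite[Propositions~2.1 and~2.7]{BGNT2}. A dual unitary cocycle defines an ergodic integrable action $\beta$ of $G$ on a von Neumann algebra $\N$ such that $\N\rtimes G$ acts faithfully on the standard Hilbert space of $\N$, with $G$ acting by the canonical implementation. The cocycle has the stated form if and only if $\N$ is equivariantly isomorphic to $L^\infty(G)$. As $G$ has no nontrivial compact subgroups, it suffices to show that $\N$ is abelian.

If $a\ge0$ is $G$-integrable and $0\le f\in C_c(G)$, then $b=\int f(g)\beta_g(a)\,dg$ is $P$-integrable, and $\int_P\beta_x(b)\,dx\in\N^P$ is $Q$-integrable. So the action of $P$ on $\N$ and the ergodic action of $Q$ on $\N^P$ are integrable. By Lemma~\ref{l:abelian}, $\N^P$ is abelian, and hence $\N^P\cong L^\infty(Q)$ equivariantly.

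Let $J_\N$ be the modular conjugation. In the standard representation, the commutant of $\N\rtimes P$ is $J_\N\N^PJ_\N$. This algebra is abelian, so it is the center $\mathcal Z$ of $\N\rtimes P$. The action of $Q$ and the dual action of $\hat P$ combine to an action of $G'=Q\ltimes\hat P$ on $\mathcal Z\cong L^\infty(Q)$. In a point realization $Q$ has a free orbit of full measure. So $\mathcal Z=L^\infty(G'/L)$ for a closed one-dimensional subgroup $L$.

The identity component of $L$ is either $\hat P$ or a conjugate of $Q$. In the second case $L$ is connected, because $Q$ is its own normalizer. Then $Q$ has two open orbits in $G'/L$, which contradicts ergodicity. Therefore $\hat P\subset L$, and $\hat P$ acts trivially on $\mathcal Z$. It follows that $J_\N\N^PJ_\N\subset(\N\rtimes P)^{\hat P}=\N$, so $\N^P$ is central in $\N$. By Lemma~\ref{l:abelian}, $\N$ is abelian.
\ep

\bigskip

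\end{document}
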